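\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Question}[Theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\pp}{\mathbb P}
\newcommand{\im}{\operatorname{im}}
\newcommand{\hh}{\mathbf h}
\newcommand{\demo}{\noindent{\bf Proof. }}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\bf\LARGE Vanishing Hessians in characteristic zero:\\[5pt]
the case of seven variables}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Given a form $f$ over an algebraically closed field of characteristic zero, we study the syzygies of its Hessian matrix, among which are the polar syzygies coming from the relations between the partial derivatives of $f$. The main result says that if the Hessian has rank between $2$ and $6$ then, in suitable coordinates, the first two entries of every such syzygy vanish. As a consequence we solve Hesse's problem in $\pp^6$ in all degrees. A hypersurface with vanishing Hessian is a cone, or lies in one of seven explicit families modelled on the examples of Gordan and Noether, or in one further family obtained by nesting their construction. The same list describes the forms of Hessian rank at most $6$ in any number of variables. We also show that the gradient image of a polynomial, homogeneous or not, of Hessian rank between $1$ and $4$ is a cylinder, which answers questions of de Bondt. The main result fails in rank $8$.
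\end{abstract}

\section{Introduction}

Let $f\in\C[x_1,\ldots,x_n]$ be a form of degree at least $2$, with partial derivatives $f_1,\ldots,f_n$. Its Hessian determinant vanishes identically exactly when $F(f_1,\ldots,f_n)=0$ for some nonzero polynomial $F$. Hesse claimed that $F$ can be taken linear, that is, that $f$ defines a cone. In 1876 Gordan and Noether \cite{GN} showed that this is right for $n\leq 4$ and wrong for $n\geq 5$, and they found all the counterexamples in five variables. In suitable coordinates these lie in a ring
$$\C[x_1,x_2][\,p_3x_3+p_4x_4+p_5x_5\,],\qquad p_i\in\C[x_1,x_2].$$
The core of their proof is that, for $F$ of least degree, the equation
\begin{equation}\label{GNeq}
\sum_{j=1}^n F_{T_j}(f_1,\ldots,f_n)\,\frac{\partial\Phi}{\partial x_j}=0
\end{equation}
has two independent \emph{linear} solutions $\Phi$.

\smallskip

The coefficients of (\ref{GNeq}) form a syzygy of the Hessian matrix. It is the prototype of the \emph{polar syzygies} that Bermejo, Gimenez and Simis attach to any set of forms, and which they determined for monomials of degree $2$ (\cite{BGS}; see also \cite{BGS2}). Here we go back to the case that motivated their notion, where the forms are the partial derivatives of a single form.

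\smallskip

The results of Gordan and Noether have been reproved several times (see \cite{Lo,GaRe,BFP}), and many examples are known in more variables (see \cite{CRS,GRS}). To our knowledge, the published classifications go further in only two directions. Cubics in at most seven variables were classified by Perazzo \cite{Pe} and by Gondim and Russo \cite{GR}. Forms whose Hessian has rank at most $4$, in any number of variables, were classified by de Bondt \cite{dB2}.

\smallskip

We treat seven variables in every degree. The main result (Theorem~\ref{main}) is that \emph{whenever the Hessian of $f$ has rank between $2$ and $6$, the equations {\rm(\ref{GNeq})} have two independent linear solutions in common}. From it we derive the list of all forms of Hessian rank at most $6$ (Theorem~\ref{classification}), hence of all hypersurfaces with vanishing Hessian in $\pp^6$ and below. Most of them are polynomials in some base variables and in a few linear forms whose coefficients depend on the base variables. In rank $6$ a second type appears, where one linear form enters the coefficients of another. An example is the quintic
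$$\Lambda^2y_1+x_1^4y_3+x_1^2\Lambda y_4+x_1^3x_2y_5,\qquad \Lambda=x_1y_1+x_2y_2 .$$

Let us describe the method. When the Hessian has corank one, the derivative of its kernel vector is a nilpotent self-adjoint operator, and we argue according to the Jordan type. In each type we enlarge the kernel to a foliation by affine spaces on which $f$ is constant. The foliation is found by moving frames, and the fact that $f$ is a polynomial shows that it has no focal points. Two global arguments then apply: one about pencils, and a bound on the degree of the variety swept out by the leaves at infinity.

\smallskip

The nilpotent operator and the argument about pencils go back to \cite{GN}; see \cite{dB1} for a modern account. Moving frames are used in the manner of \cite{GH}, and Jordan types were used by Wu and Zheng \cite{WZ} and by Piontkowski \cite{Pi} to study developable varieties with all singularities at infinity. The reduction to corank one, and the passage from linear solutions to normal forms by extension of scalars, are ideas of de Bondt and van den Essen \cite{dBE,dB2}. The five-variable theorem is not assumed.

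\smallskip

As a further application, we show that if an arbitrary polynomial in at most five variables has singular Hessian then, after a linear change, a proper subset of its partial derivatives is algebraically dependent (Corollary~\ref{inhomogeneous}). This was known in three variables \cite{dBE} and was posed as a problem in four \cite{dB1,dB2}.

\smallskip

Finally, some bound on the rank is necessary. We give a quartic of Hessian rank $8$ for which there is only one linear solution. We do not know what happens in rank $7$.

\section{Statement of the problem}

We work over $\C$. By the Lefschetz principle, the results hold over any algebraically closed field of characteristic zero.

Let $V=\C^n$ and let $f$ be a form of degree $d\geq2$ on $V$. We write $\partial_w$ for the derivative in the direction $w$, $\eta=\nabla f(x)\in V^*$ for the gradient, and $B=B_x$ for the Hessian, viewed as a symmetric bilinear form or as a map $V\to V^*$. Thus $Bx=(d-1)\eta$. Let $\rho(f)$ be the rank of $B$ at a general point. The \emph{differential syzygies} of the gradient are the polynomial vectors in the kernel of $B$. The polar syzygies generate a submodule of the same rank \cite[Lemma 2.3]{BGS}.

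The closure $Z(f)$ of $\nabla f(V)$ is an irreducible cone of dimension $\rho(f)$, whose tangent space at $\nabla f(x)$ is $\im B_x$ for general $x$. The dual variety $Y(f)\subset\pp(V)$ of $\pp(Z(f))$ is the closure of the union of the spaces $\pp(\ker B_x)$, for general $x$.

\begin{Definition}\rm
The \emph{vertex} of a closed irreducible cone $Z\subset V^*$ is the linear space of all $\xi$ with $Z+\C\xi=Z$. We write $s(f)$ for the dimension of the vertex of $Z(f)$.
\end{Definition}

The vertex is the intersection of the general tangent spaces. So the vertex of $Z(f)$ consists of the linear forms vanishing on $Y(f)$. These are the linear forms that kill all differential (equivalently, all polar) syzygies, that is, the common linear solutions of the equations (\ref{GNeq}). The problem is to show that $s(f)\geq2$. It suffices to do so in corank one.

\begin{Lemma}\label{reduction}
If $n\geq\rho(f)+2$ and $f'$ is the restriction of $f$ to a general hyperplane $H$, then $\rho(f')=\rho(f)$ and $s(f')=s(f)$.
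\end{Lemma}
\demo For general $x\in H$, the point $x$ is general in $V$ and $H$ is a general hyperplane through it. Hence $\ker B_x\not\subset H$, so the kernel of $B_x|_H$ is $H\cap\ker B_x$. Therefore $\rho(f')=\rho(f)$, and $Z(f')$ is the closure of the projection of $Z(f)$ to $H^*$.

If $Y(f)$ is a line, then $\ker B_x$ is constant and the claim is clear. Otherwise $\dim Y(f)\geq2$. The preimage of $\pp(H)$ in the conormal variety of $\pp(Z(f))$ is then irreducible by Bertini's theorem, and it dominates $\pp(Z(f))$. So $Y(f')=Y(f)\cap\pp(H)$, and this section spans the intersection of $H$ with the span of $Y(f)$. \qed

\section{Related foliations by affine spaces}

The form $f$ plays no role in this section.

\subsection{Nilpotent distributions}

By a \emph{distribution} of rank $\ell$ we mean a rational map $L$ from $V$ to the Grassmannian of its $\ell$-dimensional subspaces, such that $L(tx)=L(x)$ and $x\notin L(x)$ for general $x$. We always assume $\ell\leq n-2$. At a general point $x$, each $l\in L(x)$ defines a linear map
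$$N_l:V\to V/L(x),\qquad N_lw=\partial_wl \bmod L(x),$$
where $l$ is extended to any local section of $L$. It is linear in $l$, and $N_lx=0$. We say that $L$ \emph{depends on $j$ parameters} if its image has dimension $j$. This means that the common kernel of the maps $N_l$ has codimension $j$.

Let $Y_L\subset\pp(V)$ be the closure of the union of the $\pp(L(x))$, and let $\langle L\rangle\subset V$ be its linear span. The subspace $L(x)+\im N_l$ of $V$ lies in $\langle L\rangle$ for every $l$. For general $l$ it is the affine tangent space to $Y_L$ at $l$.

\begin{Definition}\rm
The distribution $L$ is \emph{flat} if every $N_l$ vanishes on $L(x)$. Equivalently, $L$ is constant along the affine spaces $x+L(x)$, called its \emph{leaves}. A flat distribution is \emph{nilpotent} if all the $N_l$ are nilpotent as endomorphisms of $V/L(x)$.
\end{Definition}

When $L$ is flat we always extend $l$ to a section which is a function of $L(x)$, hence constant on the leaves. The map $x\mapsto x+l(x)$ then has Jacobian determinant $\det(1+N_l)$. If $N_lw=-w$ in $V/L(x)$, then $w$ has a representative in the kernel of the differential of this map, namely $-\partial_wl$.

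\begin{Lemma}\label{invariants}
Let $L$ be nilpotent and let $p_0,\ldots,p_M$ be nonzero polynomials without common factor whose ratios are constant on the leaves. Then each $p_i$ is constant on the leaves. Moreover, $Y_L$ has codimension at least $2$.
\end{Lemma}
\demo Take a small transversal $D$ to the leaves through a general point, and a frame $l_1,\ldots,l_\ell$ of $L$ on $D$. The map $\Psi(x,a)=x+\sum a_il_i(x)$ is a local isomorphism at every point of $D\times\C^\ell$, since $\det(1+N_l)=1$. The functions $p_i\circ\Psi$ differ from one another by units. If they were not constant in $a$, they would vanish on a common hypersurface. So would the $p_i$, which is absurd.

Apply this to coprime forms $p_i$, of some degree $e>0$, giving the map $x\mapsto\C x+L(x)$ in Pl\"ucker coordinates. The coefficient of $t^e$ in $p_i(x+tl)=p_i(x)$ shows that all the $p_i$ vanish on $Y_L$. \qed

The next argument is that of Gordan and Noether.

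\begin{Lemma}\label{pencil}
Let $p,q$ be coprime forms of the same positive degree, and let the distribution $L$ be a function of $p/q$. If $\partial_lp(x)=\partial_lq(x)=0$ for general $x$ and all $l\in L(x)$, then $\langle L\rangle$ has codimension at least $2$. This applies to every nilpotent distribution depending on one parameter.
\end{Lemma}
\demo Let $L_v$ be the value of $L$ on a general hypersurface $p=vq$, which is reduced. For $l\in L_v$, the forms $\partial_lp$ and $\partial_lq$ vanish on it and have smaller degree, so they are zero. Thus $p$ and $q$ are non-proportional forms of the same degree on $V/\langle L\rangle$, which forces $\dim V/\langle L\rangle\geq2$. For the last assertion, the image of $L$ is a rational curve by L\"uroth's theorem. Let $p/q$ be a parameter on it and use Lemma~\ref{invariants}. \qed

\subsection{A bound on the degree}

\begin{Proposition}\label{degree}
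Let $L$ be nilpotent of rank $\ell$, with $Y_L$ of codimension $2$ and $k:=n-1-\ell\geq2$. Assume that either $k\leq3$, or $x\notin L(x)+\im N_l$ for general $x$ and general $l\in L(x)$. Then $\deg Y_L<k$.
\end{Proposition}
\demo Let $\varphi=(p_0:\cdots:p_M)$ be the map $x\mapsto\C x+L(x)$, given by coprime forms of degree $e$. Its image has dimension $k$. Choose a small $k$-dimensional complex submanifold $D$ through a general point, on which $\varphi$ is an embedding, and a frame $l_1,\ldots,l_\ell$ of $L$ on $D$. Define
$$\Psi:D\times\C^{\ell-1}\times\C\to\pp(V),\qquad \Psi(x,a,t)=[\,l+tx\,],\qquad l=l_1(x)+\sum_{i\geq2}a_il_i(x).$$
This map has three properties.
\begin{itemize}
\item It is injective on a dense open set, because $\varphi\circ\Psi$ recovers $x$.
\item Up to a unit, its Jacobian is the determinant of $t+N_l$ on $V/(\C x+L(x))$, which is $t^k$.
\item By Lemma~\ref{invariants}, $p_i(l+tx)=t^ep_i(x)$.
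\end{itemize}
Near a general point, $\Psi$ maps $\{t=0\}$ submersively to $Y_L$. Take local coordinates $(y,z_1,z_2)$ on $\pp(V)$ with $Y_L=\{z_1=z_2=0\}$. On the source use coordinates $(y,\tau,t)$, where $y$ is pulled back by $\Psi$. Let $\mu$ be the smaller of the orders of $z_1,z_2$ along $t=0$. Then $\mu=1$ exactly when $x\notin L(x)+\im N_l$. After multiplying $t$ by a unit we may assume $z_1=t^\mu$. Hence $\partial z_2/\partial\tau$ is a unit times $t^{k+1-\mu}$. As $t^\mu$ divides $z_2$, we get $k+1\geq2\mu$.

If $\mu\geq2$, the hypothesis forces $k=3$ and $\mu=2$. Then $z_2/t^2$ can replace $\tau$ as a coordinate, and $\Psi$ reads $(y,\tau,t)\mapsto(y,t^2,t^2\tau)$. This is two-to-one, a contradiction.

So $\mu=1$ and, after a change of $\tau$, we have $z_2=g(y,t)+t^k\tau$. Replacing $z_2$ by $z_2-g(y,z_1)$, we obtain $\Psi(y,\tau,t)=(y,t,t^k\tau)$. By the third property, every monomial $z_1^iz_2^j$ in the expansion of any $p_\nu$ satisfies $i+kj\geq e$.

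Let $p,p'$ be general linear combinations of $p_0,\ldots,p_M$. On a slice $y=\text{const}$ their intersection number at the origin is at least $e^2/k$. Indeed, the substitution $z_2=w^k$ multiplies it by $k$ and yields two curves of multiplicity at least $e$. Thus $Y_L$ appears with multiplicity at least $e^2/k$ in the cycle $p=p'=0$, which has degree $e^2$. This cycle also has a component outside the base locus of $\varphi$, since the image of $\varphi$ has dimension at least $2$. Hence $e^2>(e^2/k)\deg Y_L$. \qed

\subsection{Distributions of rank three}

\begin{Corollary}\label{quadric}
Let $n=7$ and let $P$ be nilpotent of rank $3$. If some $N_l$ has rank at least $2$, then $Y_P$ is a fourfold of degree at most $2$. In particular $\langle P\rangle\neq V$, so that a general $x$ does not lie in $P(x)+\im N_l$.
\end{Corollary}
\demo The general $N_l$ has rank at least $2$, so $\dim Y_P\geq4$. Equality holds by Lemma~\ref{invariants}. Apply Proposition~\ref{degree} with $k=3$. \qed

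\begin{Proposition}\label{twoparameters}
Let $n\in\{6,7\}$ and let $P$ be nilpotent of rank $3$, depending on at most two parameters. Assume that no nonzero vector lies in $P(x)$ for all general $x$. Then $\langle P\rangle$ has codimension at least $2$.
\end{Proposition}
\demo By Lemma~\ref{pencil} we may assume that $P$ depends on exactly two parameters. If $Y_P$ is linear we are done by Lemma~\ref{invariants}. This is so when $\dim Y_P=3$, because infinitely many planes then pass through a general point, and they fill the tangent space there. By Corollary~\ref{quadric}, it remains to exclude that $n=7$ and $Y_P$ is an irreducible quadric in a hyperplane $\{x_0=0\}$.

Let $G$ be the common kernel of the $N_l$. It has codimension $2$ and contains $x$. The endomorphisms of $V/G$ induced by the $N_l$ form a linear space of nilpotent $2\times2$ matrices, so they are all proportional. Hence there is a hyperplane $G'\supset G$ such that
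$$N_l(V)\subset G'/P,\qquad N_l(G')\subset G/P\qquad\text{for all } l.$$
The space $E=G'\cap\{x_0=0\}$ has dimension $5$, since $x\in G'$. It is therefore the tangent space of $Y_P$ at every general point of the plane $\pp(P)$.

Let $\Omega\subset\{x_0=0\}$ be the radical of the quadric, so that $\dim\Omega\leq3$. Two smooth points with the same tangent space are proportional modulo $\Omega$. Hence $P_0=P\cap\Omega$ has dimension $2$. By hypothesis $P_0$ is not constant, so $\dim\Omega=3$. Thus $Y_P$ is a cone over a conic, and $P$ projects to a point of this conic. Let the rational function $v=p/q$, in lowest terms, be the parameter of that point. It is determined by $P$, and also by $E$.

We claim that $v$ is invariant under translation by $\Omega$. If $\Omega\subset G$, this holds even for $P$. Otherwise pick $\omega\in\Omega\setminus G$. The maps $N_l$ with $l\in P_0$ take values in $(\Omega+P)/P=\C\omega$, and they are not all zero. It follows that $G'=G+\C\omega$ and that $G'$ is their common kernel. In other words, $G'$ is the kernel of the differential of $P_0$. Since $\Omega\subset G'$, the map $P_0$ is invariant under $\Omega$. Hence so are $G'$, $E$ and $v$.

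By Lemma~\ref{invariants}, $p$ and $q$ are constant on the leaves of $P$ and on the translates of $\Omega$. So Lemma~\ref{pencil} applies to $P+\Omega$, which is a function of $v$. But its span is the hyperplane $\{x_0=0\}$, a contradiction. \qed

\section{Foliations and the Hessian}

Up to Theorem~\ref{main} we assume that $n=\rho(f)+1\leq7$ and that $f$ is not a cone. We write $Y=Y(f)$ and $r=\dim Y\geq1$.

\subsection{The structure equations}

Let $\hh$ be a polynomial vector with coprime entries spanning $\ker B$. It is tangent to the fibres of $\nabla f$. Its direction is constant along them, because it is conormal to $Z(f)$. So the fibres are unions of lines, and $\C\hh$ is a flat distribution on whose leaves $\nabla f$ is constant.

Fix a general point $x$, scaled so that $\eta(x)=1$. Choose a hyperplane $V_0=\ker\lambda_0$ containing $x$ but not $\hh(x)$. Set $h=\hh/\lambda_0(\hh)$ and define $N:V\to V_0$ by $Nw=\partial_wh$. Then $Nx=Nh=0$ and $N$ has rank $r$. The affine tangent space of $Y$ at $h$ is $T=\C h+\im N$, and $\eta(T)=0$.

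Differentiating $Bh=0$ shows that $N$ is self-adjoint for $B$. Differentiating $\nabla f(x+th)=\nabla f(x)$ gives
\begin{equation}\label{flow}
B_{x+th}\,(1+tN)=B_x .
\end{equation}
Since $B_x$ is nondegenerate on $V_0$, the polynomial $\det(1+tN)$ divides a nonzero constant. Hence $N$ is nilpotent, and $\C h$ is a nilpotent distribution. At $x+th$ the operator $N$ becomes $N(1+tN)^{-1}$, so the kernels and images of its powers do not depend on $t$.

Let $U$ be a small neighbourhood of $x$ in $\{x\in V_0:\eta(x)=1\}$. Its tangent space is the orthogonal complement of $x$ in $V_0$. This space has dimension $n-2\leq5$ and is stable under $N$. We call the Jordan type of $N$ on it the \emph{type} of $f$. The possibilities are
$$(2,1^j),\quad(2,2,1^j),\quad(3,1^j),\quad(3,2),\quad(4,1^j),\quad(5).$$

Similar self-adjoint complex operators are orthogonally similar \cite[Ch.~XI]{Ga}. So there is a holomorphic frame $e_1,\ldots,e_{n-2}$ on $U$ with the following properties. Each Jordan block is spanned by consecutive vectors, the largest block coming first, and $Ne_i=e_{i-1}$ inside a block. Moreover $B(e_i,e_j)$ is $1$ for $j=i'$ and $0$ otherwise, where the involution $i\mapsto i'$ reverses each block. For the type $(3,1,1)$ we take instead $4'=5$.

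Put $\theta^i=B(e_{i'},\cdot)$. On $U$ we have
\begin{equation}\label{frame}
dx=\sum_i\theta^ie_i,\qquad dh=\sum_i\theta^iNe_i,\qquad de_i=\sum_j\omega_i^je_j-\theta^{i'}x ,
\end{equation}
where the last term comes from differentiating $\eta(e_i)=0$. Taking exterior derivatives yields
\begin{align}
d\theta^j&=\sum_i\theta^i\wedge\omega_i^j,\tag{X}\\
d\theta^{j+1}&=\sum_{e_i\in\im N}\theta^{i+1}\wedge\omega_i^j\qquad(e_j\in\im N),\tag{H}\\
d\theta^{i'}&=\sum_j\omega_i^j\wedge\theta^{j'},\tag{D}\\
d\omega_i^j&=\sum_k\omega_i^k\wedge\omega_k^j-\theta^{i'}\wedge\theta^j.\tag{G}
\end{align}
We abbreviate $\omega_i^j(e_a)$ to $\omega_i^j(a)$, and $d\theta^j(e_a,e_b)$ to $[ab]^j$. Thus (X) reads $[ab]^j=\omega_a^j(b)-\omega_b^j(a)$.

A covector $\xi$ vanishing on $T$ defines a second fundamental form of $Y$. It is the symmetric form on $\im N$ given by $S_\xi(Nw,v)=\xi(\partial_wv)$. Note that $S_\eta(Nw,v)=-B(w,v)$ is nondegenerate. The covectors vanishing on $T$ are spanned by $\eta$ and by the $\theta^j$ with $e_j\notin\im N$. Writing $S^j=S_{\theta^j}$, we have
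\begin{equation}
\omega_i^j(w)=S^j(Nw,e_i)\qquad(e_i\in\im N,\ e_j\notin\im N).\tag{S}
\end{equation}

Every distribution used below is built from $\ker N$, the spaces $\C h+\im N^j$ and the second fundamental form of $Y$. It is therefore rational, independent of $V_0$, and constant in the directions $x$ and $h$. So its maps $N_l$ can be read off from (\ref{frame}). It will contain $h$ and be killed by $\eta$. In particular its span contains $Y$ and, as $f$ is not a cone, no nonzero vector lies in all of its values.

\subsection{Consequences of polynomiality}

\begin{Lemma}\label{polynomial}
Let $M$ be a flat distribution with $h\in M$ and $\eta(M)=0$, and let $l\in M(x)$.
\begin{enumerate}
\item[\rm(1)] On $V/M$ one has $\eta N_l=-B(l,\cdot)$ and $\nabla f(x+l)\,(1+N_l)=\eta$. Moreover $\eta N_l^n=0$.
\item[\rm(2)] Suppose that $N(M)=0$. Then $\eta'=\nabla f(x+l)$ vanishes on $T$ and $\eta'(x)=1$. If $N_lw=-w$, then $S_{\eta'}(Nw,\cdot)=0$.
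\end{enumerate}
\end{Lemma}
\demo (1) Differentiate $\eta(l)=0$ and $f(x+l(x))=f(x)$. It follows that $\eta(1+tN_l)^{-1}=\nabla f(x+tl)$ is a polynomial in $t$, whence $\eta N_l^n=0$.

(2) Both $h$ and $T$ are constant on the leaves, so $\eta'(T)=0$. Euler's formula gives $\eta'(x)=\eta'(x+l)=1$. Choose the representative $w$ with $w+\partial_wl=0$. Then $\partial_w\eta'=0$, and differentiating $\eta'(v)=0$ for a section $v$ of $\im N$ gives $\eta'(\partial_wv)=0$. \qed

\begin{Remark}\label{dichotomy}\rm
Let $2\times2$ matrices $M_l$ and covectors $\xi_l$ depend linearly on $l$, with $\xi_lM_l^n=0$ for all $l$. Then either every $M_l$ is nilpotent, or $\xi_lM_l=0$ for every $l$. Indeed, if the general $M_l$ is not nilpotent, it has the same left kernel as its powers.
\end{Remark}

Suppose now that the first block has size $m\geq3$. All other blocks are then smaller. Put
$$\nu=\theta^m=B(e_1,\cdot),\qquad L=\C h+\C e_1,$$
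and define an operator $A$ on $\im N$ by $S_\nu(u,v)=S_\eta(Au,v)$.

\begin{Lemma}\label{lines}
\begin{enumerate}
\item[\rm(1)] $S_\eta(A^ie_1,A^je_1)=0$ for all $i,j\geq0$.
\item[\rm(2)] Assume that $Ae_1\in\C e_1$ at general points, as is automatic for $r\leq3$. Then $Ae_1=0$, $\omega_1^m=0$, and $L$ is flat.
\item[\rm(3)] In the situation of {\rm(2)}, any eigenvector of an $N_l$ $(l\in L)$ with nonzero eigenvalue lies in $(T\cap\ker N)/L$. In particular, $L$ is nilpotent if all other blocks have size one.
\end{enumerate}
\end{Lemma}
\demo (1) By (\ref{flow}), the third derivative of $f$ at $x+th$ along $w,u,z\in V_0$ is
$$\sum_{j,k<m}(-t)^{j+k}\,\big(\partial_{N^jw}(BN^k)\big)(u,z).$$
Since $N^{m-1}w=\nu(w)e_1$, the coefficient of $t^{2m-2}$ is $\nu(w)\big(\partial_{e_1}(\nu\otimes\nu)\big)(u,z)$. Its symmetry in $w,u$ gives $\nu\wedge\partial_{e_1}\nu=0$.

Let $\gamma$ be the integral curve of $e_1$ through $x$. Along it $h$ and $\im N$ are constant, and the derivative of $\nabla f$ has the constant direction $\nu$. So we can parametrize it as $\gamma(\tau)=x+v(\tau)$, with
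$$v(\tau)\in\im N,\qquad v'(0)=e_1,\qquad\nabla f(\gamma(\tau))=\eta+\tau\nu .$$
Now move the initial point in a direction $w$ tangent to $U$. As $\nabla f$ takes the value $1$ on the position vector and kills the tangent vectors of $U$, we get $(\partial_w\eta+\tau\partial_w\nu)(x+v)=0$. Here $\partial_w\eta(x)=0$ and $\partial_w\nu(x)=-\nu(w)=S_\eta(Nw,e_1)$. Hence $S_{\eta+\tau\nu}(Nw,v)=\tau S_\eta(Nw,e_1)$, that is,
\begin{equation}\label{curve}
v=\tau(1+\tau A)^{-1}e_1,\qquad v'=(1+\tau A)^{-2}e_1 .
\end{equation}
Since $m\geq3$, we have $S_\eta(e_1,e_1)=-B(e_2,e_1)=0$ at every point of $U$. At $\gamma(\tau)$ this says
$$0=S_{\eta+\tau\nu}(v',v')=S_\eta\big((1+\tau A)^{-3}e_1,e_1\big).$$
Expand in $\tau$ and use that $A$ is self-adjoint for $S_\eta$.

(2) For $r\leq3$, isotropic subspaces of $S_\eta$ have dimension at most one, so the assumption follows from (1). Let $Ae_1=ce_1$. By (\ref{curve}), $\gamma$ is a line and $\nabla f(x+te_1)=\eta+t\nu/(1-ct)$. This is a polynomial in $t$, so $c=0$. Hence $\omega_1^m=0$ by (S). As $e_1$ has constant direction along $\gamma$, the distribution $L$ is flat.

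(3) We may assume $l(x)=e_1+\lambda h$. The covector $\tilde\nu=B(l,\cdot)$ is a multiple of $\nu$, equal to $\nu$ at $x$. It is constant on the leaves, and $\nabla f(x+tl)=\eta+t\tilde\nu$. Differentiate this identity and take determinants on $V/\C h\simeq V_0$:
\begin{equation}\label{det}
\det B_{x+tl}\cdot\det(1+tN_l)=\det B_x\cdot\det(1+tC),
\end{equation}
where $C$ is the operator on $V_0$ with $B(Cw,z)=(\partial_w\tilde\nu)(z)$.

We claim that the right side has degree at most $2$ in $t$. We have $Ce_1=0$. We also have $B(Cw,e_1)=0$, because $\omega_1^m=0$, and $B(Cw,x)=-\nu(w)$. So the nonzero eigenvalues of $C$ are those of the operator it induces on
$$W=\{x,e_1\}^\perp/\C e_1,\qquad\dim W=n-4\leq3 .$$
For $z\in\im N$ and $w\in W$ one has $B(Cw,z)=-S_\nu(Nw,z)$. Here $z$ ranges over $\im N/\C e_1$, of dimension $r-1$. But $S_\nu(e_1,\cdot)=0$, and $Nw$ ranges modulo $e_1$ over a space of dimension only $r-2$. So $C$ is singular on $W$, which proves the claim.

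Let $t_0N_lw=-w$ and suppose $Nw\neq0$. Then $\hh(x+t_0l)=0$. For otherwise $h$ is regular at that point, and differentiating $h(x+t_0l(x))=h(x)$ along a suitable representative of $w$ gives $Nw=0$. Now the adjugate of $B$ is a polynomial multiple of $\hh\hh^t$, so $\lambda_0(\hh)^2$ divides $\det B|_{V_0}$. Hence $t_0$ is a root of order at least $3$ of the left side of (\ref{det}), a contradiction. Thus $Nw=0$. Finally, $L\subset T$ and $T$ is constant along $\ker N$, so $N_lw\in T/L$. \qed

\subsection{The Jordan types}

The letters denoting coefficients are local to each of the following proofs.

\begin{Proposition}\label{type2}
If $f$ has type $(2,1^j)$ or $(2,2,1^j)$, then $s(f)\geq2$.
\end{Proposition}
\demo In the first case $r=1$, and Lemma~\ref{pencil} applies to $\C h$.

In the second case $T$ has rank $3$ and is constant along $\ker N$, which contains it. So $T$ is flat and depends on at most two parameters. Each $N_l$ kills $\ker N$ and induces an endomorphism $M_l$ of the plane $V/\ker N$, with $M_h=0$. The covectors $B(a,\cdot)$, for $a\in\im N$, form the dual of this plane. By Lemma~\ref{polynomial}~(1) and Remark~\ref{dichotomy}, either all $M_l$ are nilpotent or $B(l,M_lw)=0$ for all $l,w$. In the latter case the trilinear form
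$$(a,l,Nw)\mapsto B(a,M_lw)=S_{B(a,\cdot)}(Nw,l)$$
on $\im N$ is alternating in its first two arguments and symmetric in its last two. It is then zero, and $M_l=0$. So $T$ is nilpotent, and Proposition~\ref{twoparameters} applies. \qed

\begin{Proposition}\label{type3}
If $f$ has type $(3,1^j)$, then $s(f)\geq2$.
\end{Proposition}
\demo By Lemma~\ref{lines}, $\omega_1^3=0$ and $L$ is nilpotent. Congruences of forms are modulo $\theta^3$ unless otherwise stated. By (S), $\omega_2^3\equiv0$ and $\omega_1^i\equiv\omega_1^i(2)\theta^2$ for $i>3$. Put $v=\sum_{i>3}\omega_1^i(2)e_i$. By (H) and (D),
$$d\theta^3\equiv\theta^2\wedge\omega_1^2\equiv\omega_1^2\wedge\theta^2+\theta^2\wedge B(v,\cdot),$$
so that $\omega_1^2\equiv\alpha\theta^2+\frac12B(v,\cdot)$ for some $\alpha$. Thus $N_{e_1}$ sends $e_2$ to $\alpha e_2+v$, and $e_i$ to $\frac12B(v,e_i)e_2$ for $i>3$. Since it is nilpotent, $\alpha=0$ and $B(v,v)=0$. If $v$ vanishes identically, then the differential of $L$ is a multiple of $\theta^3$, and Lemma~\ref{pencil} applies.

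We show that $v\neq0$ is impossible. In that case $j=2$, and we may assume $v=2\sigma e_4$ with $\sigma\neq0$. For some $\tau$ we have
$$\omega_1^2\equiv\sigma\theta^5,\quad\omega_1^4\equiv2\sigma\theta^2,\quad\omega_1^5=\tau\theta^3,\quad\omega_2^5\equiv\tau\theta^2,\quad d\theta^3\equiv\sigma\,\theta^2\wedge\theta^5 .$$
Equation (G) for $\omega_1^3$ gives $\theta^2\wedge\omega_4^3\equiv0$, and (X) gives $\omega_4^3(2)=-[24]^3=0$. Hence $\omega_4^3\equiv0$. Equation (G) for $\omega_1^5$ reads
$$\sigma\tau\,\theta^2\wedge\theta^5\equiv\sigma\tau\,\theta^5\wedge\theta^2+2\sigma\,\theta^2\wedge\omega_4^5 ,$$
so $\omega_4^5\equiv\tau\theta^5+c\,\theta^2$ for some $c$. Modulo both $\theta^3$ and $\theta^5$, equations (X), (D), and (G) for $\omega_1^2$ give respectively
$$d\theta^5\equiv c\,\theta^4\wedge\theta^2,\qquad d\theta^5\equiv\omega_4^2\wedge\theta^2+c\,\theta^2\wedge\theta^4,\qquad d\theta^5\equiv2\,\theta^2\wedge\omega_4^2 .$$
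Hence $c=-4c$. So $c=0$, and $\omega_4^2$ vanishes on $e_1$ and $e_4$.

Consider the distribution $P=\C h+\C e_1+\C e_4=\ker N\cap(T+\C v)$. Here $v$ represents in $V/T$ the value of the second fundamental form on $(e_1,e_1)$. Modulo $P$, and for suitable $\kappa,\kappa'$,
\begin{align*}
dh&=\theta^3e_2,\\
de_1&=\omega_1^2e_2+\tau\theta^3e_5-\theta^3x,\\
de_4&=\omega_4^2e_2+\kappa\theta^3e_3+(\tau\theta^5+\kappa'\theta^3)e_5-\theta^5x .
\end{align*}
All these forms vanish on $e_1$ and $e_4$, so $P$ is flat. The subspace $\ker\theta^3$ of $V/P$ is stable under $N_{e_4}$, and on it $\eta N_{e_4}^k=-\tau^{k-1}\theta^5$. By Lemma~\ref{polynomial}~(1), $\tau=0$.

Now $S^3(e_1,\cdot)=S^5(e_1,\cdot)=0$. So $S_{\eta'}$ is nondegenerate for every $\eta'\in\eta+\C\theta^3+\C\theta^5$. By Lemma~\ref{polynomial}~(2), an eigenvector of an $N_l$ with nonzero eigenvalue lies in $\ker N/P=\C x+\C e_5$. But $N_l$ kills $x$ and sends $e_5$ into $\C x+\C e_2$, so there is no such eigenvector. Thus $P$ is nilpotent. Finally, $N_{e_1}e_5=\sigma e_2$ and $N_{e_1}e_3\in-x+\C e_2$. This contradicts Corollary~\ref{quadric}. \qed

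\begin{Proposition}\label{type32}
If $f$ has type $(3,2)$, then $s(f)\geq2$.
\end{Proposition}
\demo Here $Ne_5=e_4$ and $4'=5$. By Lemma~\ref{lines}, $\omega_1^3=0$ and $L$ is flat. By (S) we can write
\begin{align*}
\omega_2^3&=\sigma\theta^3+p\,\theta^5,&\omega_4^3&=p\,\theta^3+\kappa\theta^5,\\
\omega_1^5&=a\theta^2+b\theta^3+c\,\theta^5,&\omega_4^5&=c\,\theta^2+u\theta^3+q\theta^5,
\end{align*}
and we have $\omega_2^5(2)=b$ and $\omega_2^5(4)=0$. Equations (H) and (D) give
\begin{align*}
d\theta^3&=\theta^2\wedge\omega_1^2+\theta^3\wedge\omega_2^2+\theta^5\wedge\omega_4^2\\
&=\omega_1^1\wedge\theta^3+\omega_1^2\wedge\theta^2+\omega_1^4\wedge\theta^5+\omega_1^5\wedge\theta^4 .
\end{align*}
By (X), $[24]^3=0$. The two expressions then give $\omega_1^2(4)=0$ and $a=0$. By (X) and (H), $[24]^5=-c=\omega_1^4(4)$. Equation (G) for $\omega_1^5$, evaluated on $(e_2,e_4)$, now reads $-c^2=c^2$. So $c=\omega_1^4(4)=0$. Comparing the two expressions on $(e_4,e_5)$ and on $(e_1,e_5)$, we find $\omega_4^2(4)=0$ and $\omega_4^2(1)=-\omega_1^4(1)=0$. Moreover $\omega_1^2(2)=0$, since otherwise $N_{e_1}$ would have an eigenvector in $e_2+\C e_4$ with nonzero eigenvalue, against Lemma~\ref{lines}~(3).

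Let $K=T\cap\ker N=\C h+\C e_1+\C e_4$. Modulo $K$,
\begin{align*}
dh&=\theta^3e_2,\\
de_1&=\omega_1^2e_2+b\theta^3e_5-\theta^3x,\\
de_4&=\omega_4^2e_2+(p\,\theta^3+\kappa\theta^5)e_3+(u\theta^3+q\theta^5)e_5-\theta^5x .
\end{align*}
So $K$ is flat. Put $\mu=\omega_4^2(2)$, $\beta=\omega_1^2(5)$ and $\varepsilon=\omega_1^4(2)$. Computing $[25]^3$ by (X), (H) and (D), we get
\begin{equation}\label{a}
p-\omega_5^3(2)=\beta-\mu=\varepsilon-\beta .
\end{equation}
Equation (G) for $\omega_1^3$ on $(e_2,e_3)$ gives $\varepsilon p=b\,\omega_5^3(2)$. Equation (G) for $\omega_1^5$ on $(e_2,e_5)$ gives $b(\varepsilon-\beta)=\varepsilon q-\beta b$. Thus
\begin{equation}\label{b}
\varepsilon p=b(p+\beta-\varepsilon),\qquad\varepsilon(b-q)=0 .
\end{equation}

Let $l=a_1e_1+a_2e_4+\lambda h$. Then $N_lx=0$ and $N_le_2=a_2\mu e_2$ in $V/K$. On the quotient by $x$ and $e_2$, with basis $e_3,e_5$, the map $N_l$ induces
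$$M_l=\begin{pmatrix}a_2p&a_2\kappa\\a_1b+a_2u&a_2q\end{pmatrix},\qquad\text{and}\qquad\eta N_l=-(a_1\theta^3+a_2\theta^5).$$
By Lemma~\ref{polynomial}~(1) and Remark~\ref{dichotomy}, one of the following holds:
\begin{enumerate}
\item[(i)] all $M_l$ are nilpotent;
\item[(ii)] $\eta N_l^2=0$ for all $l$, and $p=-b\neq0$, $\kappa=u=q=0$.
\end{enumerate}
If $\mu\neq0$, apply Lemma~\ref{polynomial}~(2) with $l=-e_4/\mu$ and $w=e_2$. Writing $\eta'=\eta+\tau_1\theta^3+\tau_2\theta^5$, we get
\begin{equation}\label{c}
0=S_{\eta'}(e_1,e_2)=-1+\tau_2b .
\end{equation}

If $b=0$, then (i) holds, and $\mu=0$ by (\ref{c}). Suppose $b\neq0$. In case (i), the trace and determinant of $M_l$ give $\kappa=p=q=0$. So $q=0$ in both cases. Then (\ref{b}) gives $\varepsilon=0$ and $\beta=-p$, and (\ref{a}) gives $\mu=-2p$. In case (ii) we would have $\mu=2b$ and $\eta'=\eta-\eta N_l$. Then $\tau_2=-1/\mu$, and (\ref{c}) would read $0=-3/2$.

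Thus (i) holds and $\mu=0$ in all cases. So $K$ is nilpotent, and its differential involves only $\theta^3$ and $\theta^5$. Proposition~\ref{twoparameters} applies. \qed

\begin{Proposition}\label{type4}
If $f$ has type $(4,1^j)$, then $s(f)\geq2$.
\end{Proposition}
\demo We treat $j=1$, where $5'=5$. For $j=0$, omit every term with an index $5$. By Lemma~\ref{lines}, $\omega_1^4=0$ and $L$ is nilpotent. Congruences of forms are modulo $\theta^4$. By (S),
$$\omega_2^4=\sigma\theta^3+p\,\theta^4,\qquad\omega_3^4\equiv p\,\theta^3,\qquad\omega_1^5\equiv c\,\theta^2+\tau\theta^3,\qquad\omega_2^5=\tau\theta^2+u\theta^3+u'\theta^4 .$$
By (H) and (D),
\begin{equation}\label{d4}
d\theta^4\equiv\theta^2\wedge\omega_1^3+\theta^3\wedge\omega_2^3\equiv\omega_1^2\wedge\theta^3+\omega_1^3\wedge\theta^2+\omega_1^5\wedge\theta^5 .
\end{equation}
Evaluating on $(e_2,e_5)$ gives $\omega_1^3(5)=c/2$. Put $a=\omega_1^2(5)$. For $l=e_1+\lambda h$, the map $N_l$ preserves the span of $e_2,e_3,e_5$ in $V/L$ and acts on it by
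$$\begin{pmatrix}\omega_1^2(2)&\omega_1^2(3)+\lambda&a\\ \omega_1^3(2)&\omega_1^3(3)&c/2\\ c&\tau&0\end{pmatrix}.$$
This matrix is nilpotent for every $\lambda$. The terms in $\lambda$ of its characteristic polynomial give $\omega_1^3(2)=0$ and $c=0$. The diagonal entries are then the eigenvalues, so they vanish.

Hence $\omega_1^3\equiv0$ and $\omega_1^2\equiv\omega_1^2(3)\theta^3+a\theta^5$. From (\ref{d4}),
$$d\theta^4\equiv(\tau-a)\,\theta^3\wedge\theta^5,\qquad\omega_2^3=(\tau-a)\theta^5+\delta\theta^3+\kappa\theta^4$$
for some $\delta,\kappa$. By (X), it follows that $\sigma=0$, $\omega_5^4(2)=0$ and $\omega_5^4(3)=a-\tau$. By (H), $[25]^3=a$. So equation (G) for $\omega_1^5$ on $(e_2,e_5)$ reads $\tau a=-a\tau$. Equation (G) for $\omega_2^4$ on $(e_2,e_3)$ reads $0=\tau(a-\tau)$. Therefore $\tau=0$.

Let $P=\C h+\im N^2=\C h+\C e_1+\C e_2$. Modulo $P$, both $dh$ and $de_1$ are multiples of $\theta^4$ with values in $\ker\theta^4$. More precisely $dh=\theta^4e_3$, and
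$$de_2=(-a\theta^5+\delta\theta^3+\kappa\theta^4)e_3+p\,\theta^4e_4+(u\theta^3+u'\theta^4)e_5-\theta^3x .$$
So $P$ is flat. Take $l=e_2+\lambda h$, so that $\eta N_l=-\theta^3$. Modulo $x$, the map $N_l$ acts on $\C e_3+\C e_5$ by
$$\begin{pmatrix}\delta&-a\\u&0\end{pmatrix}.$$
By Lemma~\ref{polynomial}~(1), a power of this matrix kills the covector $\theta^3$. If $a\neq0$ that covector is cyclic, and if $a=0$ we get $\delta=0$. In both cases the matrix is nilpotent, that is, $\delta=au=0$.

The remaining eigenvalue of $N_l$ is $p$. If $p\neq0$, take an eigenvector $w$ with $\theta^4(w)=1$. By Lemma~\ref{polynomial}~(1), $\theta^3(w)=0$. The $e_5$- and $e_3$-components of $N_lw=pw$ then give $\kappa+\lambda=au'/p$ for every $\lambda$, which is absurd. So $p=0$, and $P$ is nilpotent.

If $a\neq0$, then $u=0$, so $N_{e_2}e_5=-ae_3$ and $N_{e_2}e_3=-x$. This contradicts Corollary~\ref{quadric}. Hence $a=0$ and the differential of $P$ involves only $\theta^3$ and $\theta^4$. Proposition~\ref{twoparameters} applies. \qed

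For the last type we use two known facts. A nondegenerate fourfold of degree at most $4$ in $\pp^6$ is a complete intersection of two quadrics, or a variety of minimal degree, or the projection of one from an outside point \cite[Theorem 1.2]{BS}. A fourfold of minimal degree and of codimension at least $2$ is a cone or is swept out by $3$-planes \cite{EH}.

\begin{Proposition}\label{type5}
The type $(5)$ does not occur.
\end{Proposition}
\demo Here $Y\subset\pp^6$ is a fourfold, and the covectors vanishing on $T$ are spanned by $\eta$ and $\nu$. Since $x\notin T$, Proposition~\ref{degree} applied to $\C h$ gives $\deg Y\leq4$.

If $Y$ lay in a hyperplane, its equation would be proportional to some $\xi=\eta+c\nu$, with $S_\xi=0$. Then $A$ would be a nonzero scalar, against Lemma~\ref{lines}~(2). As $S_\eta$ is nondegenerate, $Y$ is neither a cone nor swept out by $3$-planes. So $Y$ is a complete intersection of two quadrics, of degree $4$.

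We claim that $Ae_1\in\C e_1$. Write $S_{ij}=S_\nu(e_i,e_j)$, $p=S_{12}$ and $q=S_{13}$. By Lemma~\ref{lines}~(1), $S_{11}=0$. Since $S_\eta(e_i,e_j)$ is $-1$ for $i+j=5$ and $0$ otherwise,
$$Ae_1=-(S_{14}e_1+qe_2+pe_3).$$
Computing $[13]^5$ and $[14]^5$ by (X), (H) and (D), with the help of (S), we find
$$\omega_2^4(1)=-p,\qquad\omega_1^3(1)=2p,\qquad\omega_3^4(1)=-q,\qquad\omega_1^2(1)=2q .$$
Computing $[12]^4$, $[12]^3$ and $[13]^4$ by (X) and (H), we then find
$$\omega_1^4(2)=-3p,\qquad\omega_1^3(2)=\omega_2^3(1)-2q,\qquad\omega_1^4(3)=-\omega_2^3(1)-q .$$
By (X) and (D), $[23]^5=S_{22}-q=\omega_1^3(2)-\omega_1^4(3)$. Hence $2\omega_1^3(2)=S_{22}-4q$.

Let $Q$ be a quadric containing $Y$, viewed as a bilinear form. The covector $\xi=Q(h,\cdot)$ vanishes on $T$, and $Q$ restricts to $-S_\xi$ on $\im N$. Every covector vanishing on $T$ arises in this way. Since $e_1$ is isotropic for $S_\eta$ and $S_\nu$, we have $Q(e_1,e_1)=0$ on all of $U$. Differentiate along $e_2$, noting that $\partial_{e_2}e_1\in\im N$ because $\omega_1^5(2)=S_{11}=0$. We obtain
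$$S_\eta(e_1,\partial_{e_2}e_1)=S_\nu(e_1,\partial_{e_2}e_1)=0 .$$
The first equation says $\omega_1^4(2)=0$, so $p=0$. The second then says $q(S_{22}-4q)=0$. But Lemma~\ref{lines}~(1) gives $0=S_\nu(Ae_1,Ae_1)=q^2S_{22}$. Hence $q=0$, proving the claim.

By Lemma~\ref{lines}, $L$ is nilpotent. The irreducible variety $Y_L$ contains $Y$ and has codimension at least $2$, so $Y_L=Y$. The tangent space of $Y$ at $l\in L(x)$ does not contain $x$ when $l=h$, hence neither does it for general $l$. Now Proposition~\ref{degree} applied to $L$ gives $\deg Y<4$, a contradiction. \qed

We can now state the main result. The standing assumptions of this section are dropped.

\begin{Theorem}\label{main}
Let $f$ be a form, in any number of variables, with $2\leq\rho(f)\leq6$. Then $s(f)\geq2$. Equivalently, after a linear change of variables the first two entries of every syzygy of the Hessian matrix vanish, and the ideal of relations among $f_1,\ldots,f_n$ is generated by relations among $f_3,\ldots,f_n$.
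\end{Theorem}
\demo If $Z(f)$ is linear, then $s(f)=\rho(f)$. This covers the case $n=\rho(f)$. Otherwise, by Lemma~\ref{reduction}, we may assume $n=\rho(f)+1$. If $f$ is then a cone, $Z(f)$ is a hyperplane. If not, apply Propositions~\ref{type2}--\ref{type5}. \qed

\section{Applications}

\subsection{The classification}

For a polynomial $\phi(y)$, not necessarily homogeneous, let $C_\phi$ be the closure of the set of all vectors $t\nabla\phi(y)$, with $t\in\C$.

\begin{Lemma}\label{cone}
If $1\leq\dim C_\phi\leq5$, then $C_\phi$ has nonzero vertex.
\end{Lemma}
\demo Let $f=y_0^D\phi(y/y_0)$ with $D>\deg\phi$. Then $C_\phi$ is the closure of the projection of $Z(f)$ forgetting the coordinate $\partial f/\partial y_0$. So $\rho(f)\leq6$. If $\rho(f)=1$, then $C_\phi$ is a line. Otherwise the vertex of $Z(f)$ has dimension at least $2$, and it projects into the vertex of $C_\phi$. \qed

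\begin{Theorem}\label{classification}
Let $f$ be a form whose Hessian has rank $\rho\leq6$. After a linear change, the variables split into $x=(x_1,\ldots,x_s)$ and $y=(y_1,\ldots,y_m)$ in such a way that one of the following holds.
\begin{enumerate}
\item[\rm(0)] $s=\rho$ and $f\in\C[x]$.
\item[\rm(I)] $f\in\C(x)[\Delta_1,\ldots,\Delta_c]$, where the $\Delta_i$ are linear forms in $y$ with coefficients in a subfield of $\C(x_2/x_1,\ldots,x_s/x_1)$ of transcendence degree $b$, and $(s,c,b)$ is given by the table
$$\begin{array}{c|l}
\rho&(s,c,b)\\ \hline
4&(2,1,1)\\
5&(2,2,1),\ (3,1,1)\\
6&(2,3,1),\ (3,2,1),\ (4,1,1),\ (3,1,2).
\end{array}$$
\item[\rm(II)] $\rho=6$, $s=2$ and $f\in\C(x_1,x_2,\Lambda)[\Delta]$. Here $\Lambda$ is a linear form in $y$ with coefficients in $\C(x_2/x_1)$, and $\Delta$ is a linear form in $y$ with coefficients in $\C(x_2/x_1,\Lambda/x_1)$.
\end{enumerate}
Conversely, a form as in {\rm(I)} or {\rm(II)} has Hessian rank at most the stated value of $\rho$. In particular, a hypersurface in $\pp^6$ has vanishing Hessian if and only if it is a cone or is projectively equivalent to one defined by a form as in {\rm(I)} or {\rm(II)}.
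\end{Theorem}
\demo Choose $x_1,\ldots,x_s$ to be a basis of the vertex of $Z(f)$. Then $Z(f)=\C^s\times Z'$, where $Z'$ is the closure of the image of $\nabla_yf$. It is a cone of dimension $\rho-s$ with zero vertex. If $Z'=0$ we are in case (0). Otherwise $\rho\geq2$, so $s\geq2$ by Theorem~\ref{main}.

For general $x$, let $C_x\subset Z'$ be the cone $C_\phi$ of the polynomial $\phi=f(x,\cdot)$, and let $c\geq1$ be its dimension. By homogeneity $C_{tx}=C_x$. By Lemma~\ref{cone}, $C_x$ has nonzero vertex. Hence $C_x\neq Z'$, and $c<\rho-s\leq4$.

Suppose first that $C_x$ is linear. It is then spanned by the coefficient vectors of $\nabla_yf$ as a polynomial in $y$, so it defines a rational map from $\pp^{s-1}$ to a Grassmannian. Let $b$ be the dimension of the image. Since the $C_x$ sweep out $Z'$, we have $1\leq b\leq s-1$. The form $f$ is a polynomial over $\C(x)$ in a basis $\Delta_1,\ldots,\Delta_c$ of $C_x$, which can be chosen over the function field of the image.

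If $b=1$ or $c=1$, then clearly $\dim Z'=c+b$. If $b,c\geq2$, then $s\geq3$, which forces $c=2$ and $\dim Z'=3$. The surface $\pp(Z')$ would contain a two-dimensional family of lines and so be a plane, whereas $Z'$ has zero vertex. Therefore $s+c+b=\rho$, and the table lists all solutions.

Suppose next that $C_x$ is not linear. A nonzero cone with zero vertex has dimension at least $2$. So $c=3$, $s=2$, $\rho=6$, and the vertex of $C_x$ is a line. This line depends rationally on $x_2/x_1$. After reordering the $y_i$, it is spanned by a form $\Lambda=y_1+\sum_{i\geq2}c_iy_i$ with $c_i\in\C(x_2/x_1)$. Write $f=g(x,\Lambda,y_2,\ldots,y_m)$.

For general values of $x$ and $\Lambda$, the polynomial $\psi=g(x,\Lambda,\cdot)$ satisfies $C_\psi\subset C_x/\C\Lambda$. The latter cone has dimension $2$ and zero vertex, so $\dim C_\psi\leq1$ by Lemma~\ref{cone}. Thus $g$ is a polynomial over $\C(x,\Lambda)$ in a single linear form $\Delta$. By homogeneity its coefficients can be taken of degree zero. This is (II).

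Conversely, in case (I) the vector $\nabla_yf$ lies in the span of the coefficient vectors of the $\Delta_i$. This space has dimension at most $c$ and depends on at most $b$ parameters, so $\rho(f)\leq s+c+b$. In case (II) it lies in the span of the coefficient vectors of $\Lambda$ and $\Delta$, which depend on two parameters. So $\rho(f)\leq2+2+2$. \qed

The first row of the table is the theorem of Gordan and Noether, as extended in \cite{dB2}. Case (II) cannot be absorbed into case (I), even in seven variables.

\begin{Example}\rm
Let $f=\Lambda^2y_1+x_1^4y_3+x_1^2\Lambda y_4+x_1^3x_2y_5$, with $\Lambda=x_1y_1+x_2y_2$. Setting $G=2\Lambda y_1+x_1^2y_4$, we have
$$\nabla_yf=(\Lambda^2+x_1G,\ x_2G,\ x_1^4,\ x_1^2\Lambda,\ x_1^3x_2).$$
The image is dense in the cubic $T_1T_3T_5-T_2T_3^2-T_4^2T_5=0$, which has zero vertex. The variables $y_3,y_5$ do not appear in $\nabla_yf$, and they move $f_{x_1}$ and $f_{x_2}$ independently. So $\rho(f)=6$, and the vertex of $Z(f)$ is spanned by $x_1,x_2$.

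In any expression of type (I) for $f$, a dimension count shows that the base variables lie in this vertex. So we would have $(s,c,b)=(2,3,1)$, and $C_x$ would lie in a linear space of dimension $3$. But the formula shows that $C_x$ spans a space of dimension $4$.
\end{Example}

\subsection{Homogeneous versus arbitrary polynomials}

Let $\phi$ be any polynomial, and let $Z_\phi$ be the closure of the image of $\nabla\phi$. We call $Z_\phi$ a \emph{cylinder} if it is invariant under the translations in some direction. De Bondt \cite{dB2} proved the next statement for $\rho\leq2$, and for $\rho\leq3$ when $Z_\phi$ is a cone. He left open the following value of $\rho$ in each case.

\begin{Corollary}\label{inhomogeneous}
Let $\phi$ have Hessian rank $\rho\geq1$. If $\rho\leq4$, or if $\rho\leq5$ and $Z_\phi$ is a cone with some apex, then $Z_\phi$ is a cylinder. In particular, if $\phi$ has singular Hessian and $2\leq m\leq5$ variables, then after a linear change $m-1$ of its partial derivatives are algebraically dependent.
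\end{Corollary}
\demo If $Z_\phi$ is a cone with apex $\xi$, then $Z_\phi-\xi=C_{\phi-\xi}$, where $\xi$ is viewed as a linear form. So Lemma~\ref{cone} applies.

In general, let $z$ be a new variable. Then $C_{\phi+z}$ is the cone over $Z_\phi\times\{1\}$, and it has dimension $\rho+1\leq5$. Let $(\xi,\xi_0)$ be a nonzero vector in its vertex. If $\xi_0=0$, then $Z_\phi$ is a cylinder in the direction $\xi$. Otherwise it is a cone with apex $\xi/\xi_0$, and the first case applies. \qed

\subsection{Higher rank}

We close with two examples which limit any extension of Theorem~\ref{main}.

\begin{Example}\rm
Take nine variables $a,b\in\C^3$, $x$ and $y=(y_1,y_2,0)$. Put
$$q=a\times b+xy,\qquad f=\tfrac12\,q\cdot q .$$
Then $\alpha=\nabla_af=b\times q$ and $\beta=\nabla_bf=q\times a$, while $(\gamma_1,\gamma_2)=\nabla_yf=x(q_1,q_2)$. The vectors $\alpha$, $\beta$ and $(\gamma_2,-\gamma_1,0)$ are orthogonal to $q$, so their determinant $F$ vanishes on $Z(f)$.

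The general fibre of $\nabla f$ is a curve. Indeed, let $q^0=\alpha\times\beta=(q\cdot(a\times b))\,q$ and write $q=tq^0$. The identity $xf_x=q\cdot q-q\cdot(a\times b)$ becomes
$$t^3\,q^0\cdot q^0=1+\gamma_1f_x/q^0_1 .$$
This leaves finitely many values for $q$ and $x$. Then $a$ and $b$ are determined up to multiples of $q$, subject to the one condition $q_3=(a\times b)_3$, and they determine $y$.

So $Z(f)$ is the irreducible cubic $F=0$. The eight nonzero partial derivatives of $F$ are linearly independent. Hence $\rho(f)=8$ and $s(f)=1$.
\end{Example}

\begin{Example}\rm
Let $\sigma$ be a symplectic form on $\C^4$ and let $f=\sum_{i<j}\sigma(v_i,v_j)^2$, where $v_1,v_2,v_3\in\C^4$. This is the relative invariant of a non-regular prehomogeneous space in the list of Sato and Kimura \cite{SK}. The three covectors $\nabla_{v_i}f$ are linearly dependent, because a skew $3\times3$ matrix is singular. So $\rho(f)\leq10$. The vertex of $Z(f)$ is a proper subspace stable under ${\rm Sp}_4\times{\rm SO}_3$, which acts irreducibly. Hence $s(f)=0$.
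\end{Example}

Thus Theorem~\ref{main} holds up to rank $6$ and fails in rank $8$. The one case in between is not decided by our arguments.

\begin{Question}\rm
Does every form with $\rho(f)=7$ satisfy $s(f)\geq2$? By Lemma~\ref{reduction}, it is enough to consider forms in eight variables.
\end{Question}

{\small
\begin{thebibliography}{99}

\bibitem{BGS} I. Bermejo, P. Gimenez and A. Simis, Polar syzygies in characteristic zero: the monomial case, J. Pure Appl. Algebra {\bf 213} (2009), 1--21.

\bibitem{BGS2} I. Bermejo, P. Gimenez and A. Simis, Syzygies of differentials of forms, J. Algebra {\bf 375} (2013), 41--58.

\bibitem{dB1} M. de Bondt, Quasi-translations and singular Hessians, Colloq. Math. {\bf 152} (2018), 175--198.

\bibitem{dB2} M. de Bondt, Polynomial Hessians with small rank, arXiv:1609.03904.

\bibitem{dBE} M. de Bondt and A. van den Essen, Singular Hessians, J. Algebra {\bf 282} (2004), 195--204.

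\bibitem{BFP} D. Bricalli, F. F. Favale and G. P. Pirola, A theorem of Gordan and Noether via Gorenstein rings, Selecta Math. (N.S.) {\bf 29} (2023).

\bibitem{BS} M. Brodmann and P. Schenzel, Arithmetic properties of projective varieties of almost minimal degree, J. Algebraic Geom. {\bf 16} (2007), 347--400.

\bibitem{CRS} C. Ciliberto, F. Russo and A. Simis, Homaloidal hypersurfaces and hypersurfaces with vanishing Hessian, Adv. Math. {\bf 218} (2008), 1759--1805.

\bibitem{EH} D. Eisenbud and J. Harris, On varieties of minimal degree (a centennial account), Proc. Sympos. Pure Math. {\bf 46}, Part 1 (1987), 3--13.

\bibitem{Ga} F. R. Gantmacher, {\it The Theory of Matrices}, Vol. II, Chelsea, New York, 1959.

\bibitem{GaRe} A. Garbagnati and F. Repetto, A geometrical approach to Gordan--Noether's and Franchetta's contributions to a question posed by Hesse, Collect. Math. {\bf 60} (2009), 27--41.

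\bibitem{GR} R. Gondim and F. Russo, On cubic hypersurfaces with vanishing hessian, J. Pure Appl. Algebra {\bf 219} (2015), 779--806.

\bibitem{GRS} R. Gondim, F. Russo and G. Staglian\`o, Hypersurfaces with vanishing hessian via Dual Cayley Trick, J. Pure Appl. Algebra {\bf 224} (2020), 1215--1240.

\bibitem{GN} P. Gordan and M. Noether, Ueber die algebraischen Formen, deren Hesse'sche Determinante identisch verschwindet, Math. Ann. {\bf 10} (1876), 547--568.

\bibitem{GH} P. Griffiths and J. Harris, Algebraic geometry and local differential geometry, Ann. Sci. \'Ecole Norm. Sup. {\bf 12} (1979), 355--452.

\bibitem{Lo} C. Lossen, When does the Hessian determinant vanish identically?, Bull. Braz. Math. Soc. {\bf 35} (2004), 71--82.

\bibitem{Pe} U. Perazzo, Sulle variet\`a cubiche la cui hessiana svanisce identicamente, Giornale di Matematiche (Battaglini) {\bf 38} (1900), 337--354.

\bibitem{Pi} J. Piontkowski, Developable varieties with all singularities at infinity, Manuscripta Math. {\bf 106} (2001), 75--99.

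\bibitem{SK} M. Sato and T. Kimura, A classification of irreducible prehomogeneous vector spaces and their relative invariants, Nagoya Math. J. {\bf 65} (1977), 1--155.

\bibitem{WZ} H. Wu and F. Zheng, On complete developable submanifolds in complex Euclidean spaces, Comm. Anal. Geom. {\bf 10} (2002), 611--646.

\end{thebibliography}
}

\end{document}
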